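\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PS}{\mathcal{P}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\spinc}{spin$^c$}
\newcommand{\HFK}{\widehat{HFK}}

\begin{document}

\title[Tight fibered knots with the same Floer homology]{Infinite Families of Tight Fibered Knots with the Same Knot Floer Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $g\geq 6$ we construct infinitely many hyperbolic, fibered, strongly quasipositive knots of genus $g$ in $S^3$ whose knot Floer complexes are filtered chain homotopy equivalent. Such knots are minimal under ribbon concordance and are not band sums, so band twisting is not the only way in which knot Floer homology fails to determine a knot up to finite ambiguity. In particular, the finiteness conjecture of Hedden and Watson for L-space knots does not extend to tight fibered knots. The proof rests on a surgery formula obtained from Heegaard Floer homology with coefficients in a Novikov ring, which reduces the effect of certain Dehn twists to the vanishing or nonvanishing of a single relative invariant.
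\end{abstract}

\maketitle

\section{Introduction}

Rather little is known about how many knots can share a given knot Floer homology. At one extreme there is a short list of knots that the invariant detects, including the unknot \cite{OSgenus}, the trefoils and figure eight \cite{Gh}, the cinquefoils \cite{FRW}, and $5_2$ \cite{BS}. At the other extreme, Hedden and Watson \cite{HW} and J.~Wang \cite{Wang} showed that if a knot is a nontrivial band sum of a split link, then adding full twists to the band produces infinitely many knots with the same knot Floer homology. To our knowledge, all the infinite families in the literature derive from this kind of twisting, and it is natural to ask whether finiteness holds when band sums are excluded (compare \cite{Wang}).

The main test case is the class of \emph{tight fibered} knots. These are the fibered knots whose open books support the tight contact structure on $S^3$, or equivalently the strongly quasipositive fibered knots \cite{Hed2}. They are minimal under ribbon concordance \cite{Baker,AT}, and the prime ones are not nontrivial band sums \cite{BM1}. The class contains the L-space knots, and Hedden and Watson conjecture \cite{HW} that only finitely many knots have the Floer homology of a given L-space knot. Baker and Motegi \cite{BM2} gave evidence for this conjecture from twist families. Misev \cite{Misev} found infinitely many tight fibered knots with a common Seifert form, so no argument using only that form can prove finiteness. Our purpose is to show that for tight fibered knots finiteness is false, even when the entire knot Floer complex is fixed.

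The tool that controls the Floer homology of our examples is the perturbed Heegaard Floer theory of Jabuka and Mark \cite{JM}. Their idea, developed for the study of fiber sums of 4-manifolds, is that passing to a Novikov ring makes $1-t$ invertible. This removes $HF^\infty$ from the 3-manifold along which one cuts, and a gluing problem becomes a question about relative invariants in a very small module. We apply the idea to zero surgery on a genus one knot, where the module in question has dimension one.

We state the results on knots first, and then the surgery formula behind them. Unperturbed Floer homology is taken over $\F=\Z/2$.

\subsection{Statements of results for knots in $S^3$}

\begin{theorem}\label{mainthm}
For every $g\geq 6$ there is an infinite set $\mathcal K_g$ of pairwise distinct knots in $S^3$ such that:
\begin{enumerate}
\item each knot in $\mathcal K_g$ is hyperbolic, fibered, strongly quasipositive, and of genus $g$;
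\item the complexes $CFK^\infty(K)$, for $K\in\mathcal K_g$, are all graded filtered chain homotopy equivalent.
\end{enumerate}
In particular the knots in $\mathcal K_g$ have the same bigraded group $\HFK$.
\end{theorem}

\begin{cor}\label{maincor}
There are infinitely many knots with the same knot Floer homology, each of which is minimal under ribbon concordance and is not a nontrivial band sum of a split link. Moreover, if $K$ and $K'$ are distinct members of $\mathcal K_g$, then $K\#-K'$ is not a ribbon knot, although its knot Floer complex is equivalent to that of the ribbon knot $K\#-K$.
\end{cor}

It is interesting to compare this with the work of Baldwin, Hanselman and Sivek \cite{BHS}, where knot Floer homology is used to prove finiteness results for the fibered predecessors of a knot under ribbon concordance. Corollary \ref{maincor} shows that the Floer homology of a fibered knot does not by itself determine even its minimal predecessors up to finite ambiguity.

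\subsection{Relative invariants and a general surgery formula}

Let $T$ be the right-handed trefoil, and write $Y=S^3_{+1}(T)$. This is a Poincar\'e homology sphere, and $HF^+(Y)=\T_{-2}$, where $\T_d=\F[U,U^{-1}]/U\cdot\F[U]$ is graded so that its lowest element has degree $d$ \cite{OSabs}. Let $\Theta\in HF^+_{-2}(Y)$ be that element.

For a knot $J\subset Y$, let $W_J$ be the cobordism from $Y$ to $Y_{-1}(J)$ given by a $(-1)$-framed 2-handle. Fix a \spinc{} structure $\mathfrak r$ on $W_J$ whose Chern class generates $H^2(W_J)$, and define the relative invariant
\[
\Psi_J=F^+_{W_J,\mathfrak r}(\Theta)\in HF^+_{-2}(Y_{-1}(J)).
\]

\begin{definition}\label{trivdef}
A knot $c\subset Y\setminus J$ is a \emph{trivializing curve} for $J$ if
\begin{enumerate}
\item $c$ bounds a genus one Seifert surface disjoint from $J$,
\item $Y_{-1}(c)$ is diffeomorphic to $S^3$, and
\item $J$ bounds an embedded disk in $Y_0(c)$.
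\end{enumerate}
In this case $J^c\subset S^3$ denotes the image of $J$ in $Y_{-1}(c)$.
\end{definition}

For a homology sphere $M$, write $\PS(M)=\sum_k\dim HF^+_k(M)\,x^k$.

\begin{theorem}\label{surgerythm}
If $c$ is a trivializing curve for $J\subset Y$, then
\[
\PS(S^3_{-1}(J^c))=
\begin{cases}
\PS(Y_{-1}(J))-x^{-2} & \text{if }\Psi_J\neq 0,\\
\PS(Y_{-1}(J))+x^{-1} & \text{if }\Psi_J=0.
\end{cases}
\]
In particular the graded group $HF^+(S^3_{-1}(J^c))$ does not depend on $c$.
\end{theorem}

The gradings are an essential part of the statement. A bound on the rank of Floer homology in a family of knots would not suffice for Theorem \ref{mainthm}, because the Maslov gradings of the generators could be unbounded.

\subsection{Examples}

\subsubsection{The unknot and the trefoil}
Let $c\subset Y$ be the core of the surgery on $T$. If $J$ is a small unknot then $\Psi_J=\Theta$, and the formula returns $HF^+(S^3)=\T_0$. If $J$ is a Seifert-framed parallel of $T$, then $Y_{-1}(J)=S^3$, so $\Psi_J=0$ for reasons of degree. Here $J^c=T$, and we recover the familiar group $HF^+(S^3_{-1}(T))=\T_0\oplus\F_{(-1)}$.

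\subsubsection{The knots $K_n$}
Our main examples have fiber surfaces made of $g$ parallel copies of the fiber of $T$, joined by bands. Two of the bands make an excursion through the exterior of $T$, between two of the copies. The knot $K_n$ is obtained by winding one of these bands $n$ times along the longitude of $T$ as it enters and leaves. Consecutive knots $K_n$ and $K_{n+1}$ turn out to arise from two trivializing curves for one knot in $Y$.

The passage from $K_n$ to $K_{n+1}$ is an annulus twist in the sense of Osoinach \cite{Oso}. The idea of twisting the arc along which a fiber surface is enlarged appears, for Hopf plumbing, in \cite{Misev}. The idea of letting two opposite twists cancel in an invariant goes back to Kanenobu \cite{Kan}, and was used for Khovanov homology by Watson \cite{Wat}.

\subsection{Organization}
Section \ref{prelimsec} recalls perturbed Floer homology and derives a graded exact sequence for genus one knots. Theorem \ref{surgerythm} is proved in section \ref{formulasec}, and section \ref{finitesec} explains how the Floer homology of one surgery constrains the knot complex. The knots $K_n$ are constructed in section \ref{constructionsec} and shown to be hyperbolic for large $n$ in section \ref{hypsec}. Section \ref{proofsec} completes the proofs and ends with a remark on L-space knots.

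\section{Preliminaries on Perturbed Coefficients}\label{prelimsec}

\subsection{Definitions}
Let $\Lambda=\F[[t]][t^{-1}]$ be the field of Laurent series. Suppose $Z$ is a closed oriented 3-manifold with $H_1(Z)\cong\Z$. A choice of generator identifies $\F[H^1(Z)]$ with $\F[t^{\pm1}]$. The \emph{perturbed Floer homology} $HF^+(Z;\Lambda)$ is the homology of the twisted complex tensored with the flat module $\Lambda$ \cite[\S 8]{JM}. For a homology sphere $M$ we put $HF^+(M;\Lambda)=HF^+(M)\otimes_\F\Lambda$.

In our applications $H_2(Z)$ is generated by a torus. By the adjunction inequality only the torsion \spinc{} structure contributes. There $t$ has degree zero \cite[\S 3]{JM}, so $HF^+(Z;\Lambda)$ is an absolutely graded vector space over $\Lambda$.

A \spinc{} cobordism $(W,\s)$, together with a class in $H^2(W)$ extending the chosen perturbations, induces a map $F^+_{W,\s}$ of perturbed groups. This map is defined up to a power of $t$. We use three standard properties; see \cite[\S\S 2, 8]{JM}, \cite[\S 3]{OSfour} and \cite[\S 3]{JZ}.
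\begin{itemize}
\item If both ends of $W$ are homology spheres, $F^+_{W,\s}$ is the usual map tensored with $\Lambda$.
\item (Composition law.) If $W=W_1\cup W_2$ and $\s$ is determined by its restrictions $\s_i$ to $W_i$, then $F^+_{W,\s}=F^+_{W_2,\s_2}\circ F^+_{W_1,\s_1}$ up to a power of $t$.
\item (Blow-up formula.) If $W=(Z\times[0,1])\#\overline{\mathbb{CP}}{}^2$ and $c_1(\s)$ evaluates to $\pm1$ on the exceptional sphere, then $F^+_{W,\s}$ is an isomorphism on the summand corresponding to $\s|_Z$.
\end{itemize}

\subsection{An exact sequence for genus one knots}

\begin{prop}\label{seqprop}
Let $c$ be a knot of genus at most one in a homology sphere $M$. There is an exact sequence
\begin{multline*}
\cdots\longrightarrow HF^+_{k+1/2}(M_0(c);\Lambda)\xrightarrow{\ H\ }HF^+_k(M;\Lambda)\\
\xrightarrow{\ \Phi\ }HF^+_k(M_{-1}(c);\Lambda)\xrightarrow{\ G\ }HF^+_{k-1/2}(M_0(c);\Lambda)\longrightarrow\cdots
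\end{multline*}
in which $H$ is induced by the 2-handle cobordism $M_0(c)\to M$. The map $\Phi$ is $U$-equivariant, and is an isomorphism for all large $k$.
\end{prop}

\begin{proof}
For each $n>0$ there is a perturbed surgery sequence \cite[\S 9.1]{JM}
\begin{multline*}
\cdots\longrightarrow HF^+(M_0(c);\Lambda)\xrightarrow{\ H\ }HF^+(M;\Lambda)\\
\xrightarrow{\ \underline F\ }HF^+(M_{-n}(c),\s_0)\otimes\Lambda\xrightarrow{\ G\ }\cdots.
\end{multline*}
Here $H$ is as in the statement, and $\underline F=\sum_\ell F_\ell\,t^\ell$. The map $F_\ell$ is induced by the trace of $-n$ surgery, in the \spinc{} structure whose Chern class evaluates to $-(2\ell-1)n$ on a generator of second homology.

Shift the grading of $HF^+(M_{-n}(c),\s_0)$ up by $(n-1)/4$. Then $F_\ell$ has degree $-n\ell(\ell-1)$, while $H$ and $G$ are homogeneous of degree $-1/2$ \cite[\S 7]{OSabs}. The large surgery formula holds for $n\geq 2g(c)-1$ \cite[\S 4]{OSknot}, hence for all $n\geq1$. It shows that the shifted graded $\F[U]$-module is independent of $n$, and we identify it with $HF^+(M_{-1}(c))$.

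Choose $d_0$ so that $HF^+(M)$ and $HF^+(M_{-1}(c))$ agree with $HF^\infty$ in degrees greater than $d_0$. Put $\Phi=F_0+tF_1$, which preserves degree. The other terms of $\underline F$ lower degree by at least $2n$, so we may fix $n$ large enough that $\underline F=\Phi$ in degrees at most $d_0$.

The trace is negative definite, so $F_0$ and $F_1$ are isomorphisms on $HF^\infty$ \cite[\S 9]{OSabs}. In each even degree above $d_0$, therefore, $\Phi$ is multiplication by $1+t$ on $\Lambda$. This is invertible, and the groups vanish in odd degrees above $d_0$.

It remains to see that replacing $\underline F$ by $\Phi$ preserves exactness. If the highest nonzero component of $\xi$ has degree above $d_0$, then the same is true of $\underline F(\xi)$. Hence $\ker\underline F=\ker\Phi$, and the images of the two maps agree in degrees at most $d_0$. The image of $\underline F$ is the graded subspace $\ker G$. It therefore contains the leading component $\Phi(\xi)$ of $\underline F(\xi)$ for every homogeneous $\xi$, and so contains everything in degrees above $d_0$. Thus the images agree.
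\end{proof}

\section{The Surgery Formula}\label{formulasec}

Let $c$ be a trivializing curve for $J\subset Y$, and put $Z=Y_0(c)$. The dimension count in the following lemma is known for torus bundles in general, by work of Ai and Peters \cite{AP}.

\begin{lemma}\label{onedimlemma}
The group $HF^+(Z;\Lambda)$ is one-dimensional and lies in degree $-3/2$. The cobordism map $H_Y:HF^+(Z;\Lambda)\to HF^+(Y;\Lambda)$ has image $\Lambda\cdot\Theta$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{seqprop} to $c\subset Y$. The map $\Phi:\T_{-2}\otimes\Lambda\to\T_0\otimes\Lambda$ preserves degree, commutes with $U$, and is an isomorphism in high degrees. It is therefore surjective, with kernel $\Lambda\cdot\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surgerythm}]
Let $M=Y_{-1}(J)$. The knots $c$ and $J$ have linking number zero, so surgery on either does not change the Seifert framing of the other. Thus $c$ has genus at most one in $M$, and
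\[
M_{-1}(c)=S^3_{-1}(J^c),\qquad M_0(c)=Z_{-1}(J)\cong Z,
\]
the last because $J$ is unknotted in $Z$. By Lemma \ref{onedimlemma}, the group $HF^+(M_0(c);\Lambda)$ is one-dimensional and lies in degree $-3/2$. Proposition \ref{seqprop} then shows that $\PS(M_{-1}(c))-\PS(M)$ is $-x^{-2}$ if the cobordism map
\[
H_M:HF^+(M_0(c);\Lambda)\to HF^+(M;\Lambda)
\]
is nonzero, and is $x^{-1}$ if $H_M=0$. We must show that $H_M\neq0$ exactly when $\Psi_J\neq0$.

Let $W$ be the cobordism from $Z$ to $M$ with two 2-handles. The first undoes the surgery on $c$, and the second is attached along $J$ with framing $-1$. We have $H_1(W)=0$. The group $H_2(W)\cong\Z^2$ is generated by a torus in $Z$ and by a generator of $H_2(W_J)$. Give $W$ the \spinc{} structure that is torsion on $Z$ and restricts to $\mathfrak r$ on $W_J$, and perturb by a class evaluating to $1$ on the torus.

The handles can be attached in either order, which factors $W$ as
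\[
Z\longrightarrow Y\longrightarrow M\qquad\text{or as}\qquad Z\longrightarrow M_0(c)\longrightarrow M.
\]
In both factorizations the two pieces together generate $H_2(W)$, so the \spinc{} structure is determined by its restrictions. The cobordism $Z\to M_0(c)$ is a blown-up product, since $J$ is unknotted in $Z$. The Chern class evaluates to $\pm1$ on its exceptional sphere, so it induces an isomorphism $B$. By the composition law,
\[
H_M\circ B=F^+_{W_J,\mathfrak r}\circ H_Y
\]
up to a power of $t$. By Lemma \ref{onedimlemma}, the image of $H_M$ is $\Lambda\cdot\Psi_J$.
\end{proof}

\section{From Surgeries to Knot Complexes}\label{finitesec}

\begin{prop}\label{finiteprop}
Let $\mathcal K$ be a set of knots in $S^3$ of genus $g\geq1$, such that the graded group $HF^+(S^3_{-1}(K))$ is the same for all $K\in\mathcal K$. Then the complexes $CFK^\infty(K)$, for $K\in\mathcal K$, fall into finitely many graded filtered chain homotopy types.
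\end{prop}

\begin{proof}
Call a family of graded vector spaces \emph{bounded} if their total dimensions are bounded and they are all supported in one finite set of degrees. If two terms in a family of graded exact triangles are bounded, then so is the third.

Write $HF^+(S^3_{-1}(K))=\T_d\oplus HF_{red}$. Since $0\leq d\leq 2g$ (see \cite{NW}), the groups $HF_{red}$ form a bounded family. Hence so do the groups $\widehat{HF}(S^3_{-1}(K))$, and by duality so do the groups $\widehat{HF}(S^3_{+1}(\overline K))$, where $\overline K$ is the mirror of $K$.

Let $C=CFK^\infty(\overline K)$, and set
\[
A_s^-=C\{i\leq0,\ j\leq s\},\qquad \widehat A_s=A^-_s/UA^-_s,\qquad Q_s=C\{i\leq0,\ j=s\}.
\]
By \cite{OSint}, $\widehat{HF}(S^3_{+1}(\overline K))$ is the homology of the cone of a map from $\bigoplus_{|s|<g}\widehat A_s$ to a sum of $2g-2$ copies of $\widehat{CF}(S^3)$. The grading shifts of the summands do not depend on the knot. So $H_*(\widehat A_s)$ is bounded for $|s|<g$. For each fixed $s$ with $|s|\geq g$, it is a single copy of $\F$ in a degree depending only on $s$.

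There is a short exact sequence $0\to A^-_{s-1}\to A^-_s\to Q_s\to0$, and $U$ acts as zero on $Q_s$. Taking mapping cones of $U$ gives an exact triangle relating $H_*(\widehat A_{s-1})$, $H_*(\widehat A_s)$, and a sum of two shifted copies of $H_*(Q_s)$. Thus $H_*(Q_s)$ is bounded for each $s$.

The subcomplex $C\{i<0,\ j=s\}$ of $Q_s$ is a shifted copy of $Q_{s+1}$, and the quotient has homology $\HFK(\overline K,s)$. These groups are therefore bounded too. They vanish for $|s|>g$, so only finitely many bigraded groups $\HFK(K)$ occur.

Finally, $CFK^\infty(K)$ is equivalent to a free $\F[U,U^{-1}]$-complex generated by a bigraded basis of $\HFK(K)$ \cite{Ras}. Each matrix entry of its differential is either zero or a power of $U$ dictated by the gradings. This leaves finitely many possibilities.
\end{proof}

\section{Construction of the Knots}\label{constructionsec}

\subsection{Partial cables}
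Let $F$ be the fiber surface of a fibered knot in $S^3$, with monodromy $\rho$ taken in the positive normal direction. The fiber surface of the $(2,1)$-cable of $\partial F$ is $F\cup\beta\cup F^+$, where $F^+$ is a positive pushoff of $F$ and $\beta$ is a short half-twisted band near a point of $\partial F$.

Suppose $V\subset\operatorname{int}F$ is a one-holed torus, and $\delta$ is an embedded arc in $F\setminus\operatorname{int}V$ from $\partial V$ to $\partial F$. A regular neighborhood $P$ of $V\cup\delta$ is a one-holed torus, cut off from $F$ by a single arc. Place $\beta$ at the end of $\delta$, and let $V^+\subset P^+\subset F^+$ be the pushoffs of $V$ and $P$. We call
\[
F'=F\cup\beta\cup P^+
\]
the \emph{partial cable} of $F$ along $(V,\delta)$. It has connected boundary, and its genus is one more than that of $F$. The next lemma localizes the familiar description of the monodromy of a cable; compare \cite{BEV}.

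\begin{lemma}\label{cablelemma}
The surface $F'$ is a fiber surface. Its monodromy is $\rho\circ s$, where $\rho$ is extended by the identity and $s$ has the following properties. It is supported in a neighborhood of $P\cup\beta\cup P^+$, and it exchanges $V$ and $V^+$ by the pushoff map and its inverse.

If $\partial F$ is strongly quasipositive, then so is $\partial F'$.
\end{lemma}

\begin{proof}
The complement of $F$ is the product sutured manifold $F\times[0,1]$, whose top is identified with $F$ by $\rho$. The complement of $F'$ is obtained by removing a neighborhood of $\beta\cup P^+$, where $P^+=P\times\{1/2\}$.

Let $\alpha\subset F$ be an arc cutting off a slight enlargement $\widehat P$ of $P$. The product disk $\alpha\times[0,1]$ divides the complement of $F'$ into two pieces. One is the product $(F\setminus\widehat P)\times[0,1]$. The other is $\widehat P\times[0,1]$ with a neighborhood of $\beta\cup P^+$ removed. This second piece does not depend on how $\widehat P$ is embedded in $S^3$. It is the same as the complement of the fiber surface of the $(2,1)$-cable of the trefoil, so it is also a product. Hence $F'$ is a fiber surface.

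The regions $V\times[0,1/2]$ and $V\times[1/2,1]$ are cut off by product annuli, and so may be taken to be vertical in the product structure. This gives the description of the monodromy.

If $\partial F$ is strongly quasipositive, then so is its $(2,1)$-cable \cite{Hed1,Hed2}, and the fiber $F\cup\beta\cup F^+$ is a quasipositive surface. The subsurface $F'$ is $\pi_1$-injective in it. By Rudolph's theorem on full subsurfaces \cite{Rud}, $F'$ is quasipositive.
\end{proof}

\subsection{The knots $K_n$}\label{Knsec}
Fix $g\geq6$. Let $E$ be the exterior of $T$, and write its fibration as $\theta:E\to\R/g\Z$. The fibers $\Sigma_\theta$ are one-holed tori. For $j\in\Z/g$ put $V_j=\Sigma_j$.

Let $F^0$ be the fiber surface of the $(g-2,1)$-cable of $T$, which is strongly quasipositive \cite{Hed1,Hed2}. It consists of $g-2$ fibers of $E$ together with a disk with $g-2$ holes in the solid torus $S^3\setminus E$. We arrange that these fibers are the $V_j$ with $j\neq2,5$, and that $\theta$ increases in the positive normal direction. The monodromy $\rho$ permutes the fibers cyclically in order of increasing $\theta$. Its first return map on $H_1(V_0)$ is the homological monodromy of the trefoil.

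Choose disjoint embedded arcs $\delta,\delta'\subset F^0$ as follows.
\begin{itemize}
\item The arc $\delta$ runs from $\partial V_1$ to $\partial F^0$. Apart from its initial point, it meets $E$ in one essential properly embedded arc $\gamma\subset V_0$.
\item The arc $\delta'$ runs from $\partial V_4$ to $\partial F^0$. Apart from its initial point, it meets $E$ in one essential properly embedded arc $\gamma'\subset V_3$.
\end{itemize}
Let $\tau_j$ be the right-handed Dehn twist along a curve in the interior of $V_j$ parallel to $\partial V_j$.

\begin{definition}
The surface $F_n$ is obtained from $F^0$ by partial cabling along $(V_1,\tau_0^n\delta)$ and along $(V_4,\delta')$. We set $K_n=\partial F_n$.
\end{definition}

By two applications of Lemma \ref{cablelemma}, $K_n$ is a strongly quasipositive fibered knot of genus $g$.

Write $\beta\cup P^+$ and $\beta'\cup P'^+$ for the two new pieces of $F_n$. We choose the pushoffs so that
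\[
P^+\cap E=V_2\cup b,\qquad P'^+\cap E=V_5\cup b'.
\]
Here $b\subset\Sigma_{1/2}$ is a strip parallel to $\tau_0^n\gamma$, and $b'\subset\Sigma_{7/2}$ is a strip parallel to $\gamma'$. In order of increasing $\theta$, the components of $F_n\cap E$ are then
\begin{equation}\label{ordereqn}
V_0,\quad b,\quad V_1,\quad V_2,\quad V_3,\quad b',\quad V_4,\quad V_5,\quad\ldots,\quad V_{g-1}.
\end{equation}
The two strips divide the circle of angles into two intervals. The essential feature of the construction is that $V_2$ lies in one of these intervals and $V_5$ lies in the other.

\subsection{Trivializing curves}
Choose a collar $S^1\times(\R/g\Z)\times[0,1]$ of $\partial E$. The middle coordinate is $\theta$, and $\partial E$ corresponds to $0$ in the last factor. Let
\[
c_1=S^1\times\{(\tfrac14,\tfrac12)\},\qquad c_2=S^1\times\{(\tfrac34,\tfrac12)\}.
\]
These are Seifert-framed parallels of $T$, on the two sides of the strip $b$. They bound disjoint one-holed tori in $\Sigma_{1/4}$ and $\Sigma_{3/4}$, and these tori miss $F_n$.

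\begin{lemma}\label{unknotlemma}
For every $n$ and for $i=1,2$, the knot $K_n$ bounds an embedded disk in $S^3_0(c_i)$.
\end{lemma}

\begin{proof}
Consider $c_2$ first. Cut the annulus $(\R/g\Z)\times[0,1]$ along the angle $7/2$ of $b'$, obtaining a rectangle. In this rectangle join each point $(j,0)$ to $(\frac34,\frac12)$ by a straight segment. The products of these segments with $S^1$ are annuli from the curves $\partial V_j$ to $c_2$. They meet the boundary of a small neighborhood of $c_2$ in disjoint Seifert longitudes. In $S^3_0(c_2)$ they can thus be capped off to form disjoint disks $D_j$, with $\partial D_j=\partial V_j$. All of these disks miss $b'$.

The disks $D_1,D_2,D_3$ lie over the interval $(\frac12,\frac72)$. By \eqref{ordereqn}, they meet $F_n$ only in $V_1\cup V_2\cup V_3$. Replacing $V_1,V_2,V_3$ by $D_1,D_2,D_3$ therefore gives an embedded Seifert surface for $K_n$.

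In this surface $P^+$ has become a disk, attached to the rest by the band $\beta$. Deleting that disk and $\beta$ changes the boundary only by an isotopy, and it removes the strip $b$. We may now replace all the remaining tori $V_j$ by the disks $D_j$. The result is an embedded connected surface of genus zero, whose boundary is isotopic to $K_n$.

For $c_1$ the two strips exchange roles. Cut along the angle $1/2$ to construct the disks, and first replace $V_4,\ldots,V_{g-1},V_0$. This turns $P'^+$ into a disk, and deleting it removes $b'$. Then replace $V_1,V_2,V_3$.
\end{proof}

\begin{prop}\label{constantprop}
The graded group $HF^+(S^3_{-1}(K_n))$ is independent of $n$.
\end{prop}

\begin{proof}
Surgery with coefficient $+1$ on $c_1$ and $-1$ on $c_2$ amounts to cutting along $\Sigma_{1/4}$ and $\Sigma_{3/4}$ and regluing by opposite boundary-parallel Dehn twists. The result is identified with $S^3$ by applying such a twist to each $\Sigma_\theta$ with $\frac14\leq\theta\leq\frac34$, and the identity elsewhere. The only part of $F_n$ in this region is $b$. Hence the identification takes $K_n$ to $K_{n+\epsilon}$, for a sign $\epsilon$ that does not depend on $n$. It takes the cores of the surgeries to $c_1$ and $c_2$, up to isotopy in the complement of the knot.

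Now perform only the $+1$ surgery on $c_1$. This gives $Y$. Let $J\subset Y$ be the image of $K_n$, and let $c_1^*$ be the core of the surgery. Then $-1$ surgery on $c_1^*$ returns $(S^3,K_n)$, while $-1$ surgery on $c_2$ gives $(S^3,K_{n+\epsilon})$. Likewise
\[
(Y_0(c_1^*),J)=(S^3_0(c_1),K_n),\qquad (Y_0(c_2),J)=(S^3_0(c_2),K_{n+\epsilon}).
\]
By Lemma \ref{unknotlemma}, both $c_1^*$ and $c_2$ are trivializing curves for $J$. The result follows from Theorem \ref{surgerythm}.
\end{proof}

\section{Hyperbolicity}\label{hypsec}

\subsection{The monodromy}
Write $F=F_0$ for the fiber of $K_0$. By Lemma \ref{cablelemma} its monodromy is $\varphi=\rho ss'$, where $s$ exchanges $V_1$ and $V_2$, and $s'$ exchanges $V_4$ and $V_5$. The supports of $s$ and $s'$ are disjoint.

Replacing $\delta$ by $\tau_0^n\delta$ replaces $s$ by $\tau_0^ns\tau_0^{-n}$. We have $\rho\tau_0=\tau_1\rho$, and $\tau_0$ commutes with $s'$. The monodromy of $K_n$ is therefore conjugate to
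\begin{equation}\label{monodromyeqn}
\tau_0^{-n}\tau_1^{n}\varphi.
\end{equation}

From the descriptions of $\rho$, $s$ and $s'$ we obtain
\begin{equation}\label{orbiteqn}
\begin{gathered}
\varphi(V_j)=V_{j+1}\quad\text{for }j\neq0,3,\\
\varphi^{-1}(V_1)=s^{-1}(V_0),\qquad\varphi^{-1}(V_4)=s'^{-1}(V_3).
\end{gathered}
\end{equation}

Let $R=F\setminus\operatorname{int}(V_1\cup V_2)$. Then $H_1(R)$ is the direct sum of the groups $H_1(V_j)$, $j\neq1,2$, and the free abelian group on $[\partial V_1]$ and $[\partial V_2]$. A closed curve $e\subset V_0$ meets the support of $s$ in arcs transverse to $\gamma$. Each of these separates $V_1$ from $V_2$ within that support. Since $s$ fixes the ends of the arcs and exchanges $V_1$ and $V_2$, we have
\begin{equation}\label{slideeqn}
s^{\pm1}_*[e]-[e]=\pm(e\cdot\gamma)\big([\partial V_1]-[\partial V_2]\big)\quad\text{in }H_1(R),
\end{equation}
where the sign on the right will not matter. A corresponding formula holds for $s'$ and curves in $V_3$.

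The curves $\partial V_j$ are null-homologous in $F$. Thus $\varphi_*$ takes $H_1(V_j)\subset H_1(F)$ to $H_1(V_{j+1})$ for \emph{every} $j$, and $\varphi_*^g$ acts on $H_1(V_0)$ as the monodromy of the trefoil.

In the next lemma curves are essential simple closed curves up to isotopy, represented by geodesics in a fixed hyperbolic metric on $F$. Two curves \emph{cross} if their geometric intersection number is nonzero. Put $C=\partial V_0\cup\partial V_1$.

\begin{lemma}\label{curvelemma}
\begin{enumerate}
\item The curve $\varphi^{-1}(\partial V_1)$ crosses $\partial V_0$, and the curve $\varphi^{-1}(\partial V_4)$ crosses $\partial V_3$.
\item If no iterate $\varphi^k(x)$, $k\in\Z$, of a curve $x$ crosses $C$, then $x$ is parallel to $\partial F$.
\item There is no sequence $x_j=\varphi^j(x_0)$, with $0\leq j\leq k$ and $k\geq1$, such that $x_0$ and $x_k$ are components of $C$ and no $x_j$ crosses $C$.
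\end{enumerate}
\end{lemma}

\begin{proof}
(1) The one-holed tori $V_0$ and $s^{-1}(V_0)$ carry the same subgroup of $H_1(F)$, so they are not disjoint. If their boundaries did not cross, they would be nested and hence equal. This contradicts \eqref{slideeqn}, applied to a curve $e$ with $e\cdot\gamma=1$. The second statement is proved in the same way.

(2) No iterate of $x$ crosses any curve in the $\varphi$-orbit of $C$. By \eqref{orbiteqn}, that orbit includes every $\partial V_j$ as well as $s^{-1}(\partial V_0)$. By (1), each curve in the orbit crosses another one, so no iterate of $x$ belongs to the orbit.

Suppose $x$ is nonseparating. Then each iterate of $x$ lies in some $V_j$, and after replacing $x$ by an iterate we may assume that $x\subset V_0$. The curve $x$ does not cross $s^{-1}(\partial V_0)$, and its homology class is carried by $s^{-1}(V_0)$, so it lies in $s^{-1}(V_0)$ as well. Thus $s(x)\subset V_0$, and \eqref{slideeqn} gives $x\cdot\gamma=0$. The same applies to $\varphi^g(x)$. Hence $\varphi_*^g$ preserves a line in $H_1(V_0)$. This is impossible, since its characteristic polynomial is $t^2-t+1$.

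Suppose $x$ is separating. It lies in the planar surface $F\setminus\bigcup V_j$, and bounds a subsurface $F_x$ disjoint from $\partial F$. Let $S\subset\Z/g$ be the nonempty set of $j$ for which $V_j\subset F_x$. The action on homology shows that the corresponding set for $\varphi(x)$ is $S+1$.

If $0\in S$, then $F_x$ contains both $V_0$ and $s^{-1}(V_0)$. By \eqref{slideeqn}, the class $[\partial V_1]-[\partial V_2]\in H_1(R)$ is then carried by $F_x\cap R$, and this forces $1\in S$. Applying this to all iterates of $x$, we find that $j\in S$ implies $j+1\in S$. So $S=\Z/g$, and $x$ is parallel to $\partial F$.

(3) By (1), $\varphi(\partial V_0)$ and $\varphi^{-1}(\partial V_1)$ both cross $C$. Therefore $x_0=\partial V_1$ and $x_k=\partial V_0$. The action on homology then gives $k\equiv-1\pmod g$, so $k\geq g-1$.

No $x_j$ crosses $x_0$. Applying powers of $\varphi$, we see that no two terms of the sequence cross. But \eqref{orbiteqn} gives $x_2=\partial V_3$ and $x_{k-g+3}=\varphi^{-1}(\partial V_4)$, and these curves cross by (1).
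\end{proof}

\subsection{Dehn filling}
Let $X$ be the mapping torus of $\varphi$, with an open tubular neighborhood of $C$ removed from one fiber. By \eqref{monodromyeqn}, the exterior of $K_n$ is obtained by filling the two new boundary tori along slopes $\pm1/n$, measured relative to the fiber framing.

\begin{prop}\label{hypprop}
The interior of $X$ is hyperbolic of finite volume. Consequently $K_n$ is hyperbolic for all large $n$, and the knots $K_n$ with $n$ large include infinitely many distinct ones.
\end{prop}

\begin{proof}
Let $F_C\subset X$ be what remains of the fiber containing $C$. Cutting $X$ along $F_C$ gives $F\times[0,1]$, in which the two copies of $F_C$ are $\pi_1$-injective subsurfaces of the top and bottom. Thus $F_C$ is incompressible and $X$ is irreducible.

Let $Q\subset X$ be an incompressible torus, isotoped to meet $F_C$ in as few circles as possible. These circles are essential in both surfaces. There is at least one, since $\pi_1(F)$ is free. They cut $Q$ into incompressible annuli in $F\times[0,1]$. Each annulus is either vertical or parallel to an annulus $A$ in the top or bottom \cite{Wal}. In the second case we call it a \emph{turn}. By minimality, $A$ then contains a component of the corresponding copy of $C$, so the boundary circles of a turn are parallel in $F$ to a component of $C$.

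If there are no turns, the circles of $Q\cap F_C$ form a periodic orbit of curves that do not cross $C$. By Lemma \ref{curvelemma}(2) they are parallel to $\partial F$, and $Q$ is homotopic into $\partial X$.

If there are turns, a run of $k\geq1$ vertical annuli between two consecutive turns would give a sequence forbidden by Lemma \ref{curvelemma}(3). So $Q$ consists entirely of turns. The two components of $C$ are not parallel, so all the turns go around the same component. Again $Q$ is homotopic into $\partial X$. In both cases $Q$ is boundary parallel \cite{Wal}.

Finally, $X$ is not Seifert fibered. An essential surface of negative Euler characteristic in a Seifert fibered space is horizontal, and so meets every boundary torus. The component of $F_C$ inside $V_0$ is an essential one-holed torus that meets only one of the three.

By Thurston's hyperbolization and Dehn filling theorems \cite{Th}, $X$ is hyperbolic, and so is the exterior of $K_n$ for large $n$. The volumes of these exteriors are strictly less than that of $X$ and converge to it, so they take infinitely many values.
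\end{proof}

\section{Proofs of the Main Results}\label{proofsec}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The knots $K_n$ of section \ref{Knsec} are fibered and strongly quasipositive of genus $g$. By Proposition \ref{hypprop} they include infinitely many distinct hyperbolic knots. By Propositions \ref{constantprop} and \ref{finiteprop}, their knot Floer complexes fall into finitely many equivalence classes. One of the classes therefore contains infinitely many distinct hyperbolic knots, and we take these for $\mathcal K_g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Tight fibered knots are minimal under ribbon concordance \cite{AT}. Hyperbolic knots are prime, and a prime tight fibered knot is not a nontrivial band sum \cite{BM1}. This proves the first statement. Baker showed that if $K$ and $K'$ are tight fibered and $K\#-K'$ is ribbon, then $K=K'$ \cite{Baker}. The assertion about complexes follows from the K\"unneth formula \cite{OSknot}.
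\end{proof}

We close by noting what the construction does not do. The description of $\varphi_*$ in section \ref{hypsec} shows that $K_n$ has Alexander polynomial $t^g-1+t^{-g}$. The polynomial of an L-space knot of genus $g$ has a nonzero coefficient of $t^{g-1}$ \cite{HW}, so none of the $K_n$ is an L-space knot, and the conjecture of Hedden and Watson itself remains open. Theorem \ref{mainthm} shows that a proof of it must use more about L-space knots than that they are fibered and strongly quasipositive.

\end{document}
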